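\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\title{A Short Proof of the Sharp Dirac Theorem\\ for DP-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\mathbf{Dir}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bernshteyn and Kostochka~\cite{BK} showed that Dirac's lower bound on the size of a critical graph, together with his description of the extremal graphs, remains valid for DP-coloring. We give a short proof of their theorem, based on a greedy coloring procedure instead of induction. The argument can also be run entirely within list coloring, so it gives a proof of the list version that makes no use of DP-coloring.
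\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N_G(v)$ for the set of neighbors of a vertex $v$ in a graph $G$, and $G[U]$ for the subgraph induced by $U \subseteq V(G)$. The set $U$ is called \emph{connected} if $G[U]$ is connected, and a \emph{clique} if $G[U]$ is complete. A \emph{leaf block} is a block containing at most one cut vertex. A connected graph either is a single block or has at least two leaf blocks.

\subsection{Dirac's bound and its extremal graphs}

Let $k \geq 3$, and let $G$ be a graph with $n$ vertices and $m$ edges that is not $k$-colorable, but becomes $k$-colorable when any vertex is deleted. All degrees in $G$ are at least $k$, so $2m \geq kn$. If $G \not\cong K_{k+1}$, then this inequality is strict by Brooks's theorem~\cite{Brooks}, and Dirac~\cite{Dirac1} improved it to
\begin{equation}\label{eq:Dirac}
	2m \geq kn + k - 2.
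\end{equation}
Shorter proofs of~\eqref{eq:Dirac} were given by Kronk and Mitchem~\cite{KM} and by Weinstein~\cite{Weinstein}. Dirac~\cite{Dirac2} also showed that equality holds exactly for the following graphs.

\begin{defn}
	The family $\D_k$ consists of the graphs built as follows. Take disjoint cliques $V_1$ and $V_2$ of sizes $k$ and $k-1$, and two further vertices $p$ and $q$. Join both $p$ and $q$ to all of $V_2$. Join each vertex of $V_1$ to exactly one of $p$ and $q$, using each of $p$ and $q$ at least once.
\end{defn}

\subsection{The list version}

In list coloring, due to Vizing~\cite{Vizing} and to Erd\H os, Rubin, and Taylor~\cite{ERT}, each vertex $v$ must be colored from its own list $L(v)$. A graph is \emph{$L$-critical} if it has no proper coloring from these lists, but every proper induced subgraph has one. Kostochka and Stiebitz~\cite{KS} proved~\eqref{eq:Dirac} for $L$-critical graphs with lists of size $k$ and with no $K_{k+1}$ subgraph. They asked whether the extremal graphs are again those in $\D_k$. Bernshteyn and Kostochka~\cite{BK} proved that they are, by passing to the more general setting introduced by Dvo\v r\'ak and Postle~\cite{DP}.

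\subsection{DP-colorings and the new proof}

\begin{defn}
	A \emph{cover} of a graph $G$ is a pair $\HH = (L,H)$, where $H$ is a graph whose vertex set is partitioned into cliques $L(v)$, $v \in V(G)$. For distinct $u$ and $v$, the edges of $H$ between $L(u)$ and $L(v)$ must form a matching, and this matching must be empty if $uv \notin E(G)$. The cover is \emph{$k$-fold} if every $L(v)$ has size $k$.

	An \emph{$\HH$-coloring} of $G$ is an independent set in $H$ that meets every $L(v)$. The graph $G$ is \emph{$\HH$-critical} if it has no $\HH$-coloring, but for each $u \in V(G)$ some independent set in $H$ meets every $L(v)$ with $v \neq u$.
\end{defn}

A list assignment gives a cover in which equal colors at adjacent vertices are matched, so list coloring is a special case. Our aim is to prove the following result.

\begin{theo}[Bernshteyn--Kostochka~\cite{BK}]\label{theo:main}
	Let $k \geq 3$, and let $G$ be a graph with $n$ vertices and $m$ edges that is $\HH$-critical for some $k$-fold cover $\HH$. If $G$ has no $K_{k+1}$ subgraph and $G \notin \D_k$, then
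	\[
		2m > kn + k - 2.
	\]
\end{theo}

\begin{corl}[\cite{BK}]\label{corl:list}
	Theorem~\ref{theo:main} also holds for $L$-critical graphs, where all lists have size $k$.
\end{corl}

The only earlier proof of Theorem~\ref{theo:main} that we know is the one in~\cite{BK}. The more recent bounds of Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX} and of Bradshaw~\cite{Bradshaw} are stronger when $n$ is large compared to $k$. They do not imply the theorem, since for large $k$ they are weaker when $n$ is close to $2k$.

We use a single outside result, which is also the starting point of~\cite{BK}. It is the DP-analog of theorems of Gallai~\cite{Gallai}, Borodin~\cite{Borodin}, and Erd\H os, Rubin, and Taylor~\cite{ERT}.

\begin{theo}[{Bernshteyn--Kostochka--Pron~\cite[Theorem~9]{BKP}; see also~\cite{DP}}]\label{theo:blocks}
	Let $\HH = (L,H)$ be a cover of a connected graph $F$ with $|L(v)| \geq \deg_F(v)$ for all $v \in V(F)$. If $F$ has no $\HH$-coloring, then each block of $F$ is a complete graph or a cycle.
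\end{theo}

The proof in~\cite{BK} takes a smallest counterexample. It determines, through a long series of lemmas, the structure around the leaf blocks of the subgraph induced by the vertices of degree $k$, and it applies induction to a modified graph with a modified cover. We need neither this structure nor the induction. Instead, we show that, apart from one exceptional situation, every component of that subgraph contains what we call a \emph{good pair}. Good pairs allow us to color the whole graph greedily.

The elementary tools in Section~\ref{sec:first} are adapted from~\cite{BK}, and we prove them in full. In particular, enhanced vertices and terminal sets come from that paper. The underlying trick of saving a color at a vertex by coloring two of its nonadjacent neighbors is familiar from Lov\'asz's proof of Brooks's theorem~\cite{Lovasz}. The new argument is in Section~\ref{sec:main}.

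\section{Proof of Theorem~\ref{theo:main}: basic tools}\label{sec:first}

\subsection{Standing assumptions and notation}

Suppose that $k$, $G$, and $\HH = (L,H)$ form a counterexample to Theorem~\ref{theo:main}, and let $V = V(G)$. For $v \in V$ and $U \subseteq V$, write
\[
	\deg_U(v) = |N_G(v) \cap U|, \qquad \epsilon(v) = \deg_G(v) - k, \qquad \epsilon(U) = \sum_{u \in U} \epsilon(u).
\]
By criticality, $G$ is connected and $\epsilon(v) \geq 0$ for all $v$. Call $v$ \emph{low} if $\epsilon(v) = 0$ and \emph{high} otherwise. Let $D$ be the set of low vertices and $X$ the set of high vertices. We are assuming that
\begin{equation}\label{eq:total}
	\epsilon(V) = 2m - kn \leq k-2.
\end{equation}
Each high vertex contributes at least $1$ to this sum. Hence $|X| \leq k-2$, so that $D \neq \0$, and
\begin{equation}\label{eq:one}
	\epsilon(v) + |X| - 1 \leq k-2 \qquad \text{for all } v \in X.
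\end{equation}

A \emph{coloring} will mean any independent set $I$ in $H$. A vertex $v \in V$ is \emph{colored} if $I$ meets $L(v)$. Every proper subset of $V$ can be colored, but $V$ cannot. For an uncolored vertex $v$, let $L_I(v)$ be the set of its \emph{available} colors, that is, the elements of $L(v)$ with no neighbor in $I$. Let $d_I(v)$ be the number of uncolored neighbors of $v$. A colored neighbor excludes at most one color, so
\begin{equation}\label{eq:available}
	|L_I(v)| \geq k - (\deg_G(v) - d_I(v)) = d_I(v) - \epsilon(v).
\end{equation}

\subsection{Saving a color}

\begin{defn}
	A coloring $I$ \emph{enhances} an uncolored low vertex $u$ if $|L_I(u)| > d_I(u)$.
\end{defn}

An enhanced vertex stays enhanced when other vertices are colored.

\begin{lemma}\label{lemma:greedy}
	Let $I$ be a coloring and let $U$ be a connected set of uncolored low vertices. If some $u \in U$ is enhanced or has an uncolored neighbor outside $U$, then $I$ can be extended to $U$.
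\end{lemma}
\begin{proof}
	Color $U$ in order of nonincreasing distance from $u$ in $G[U]$. When its turn comes, each vertex is enhanced or has an uncolored neighbor. In the first case it has an available color by definition, and in the second by~\eqref{eq:available}.
\end{proof}

The next lemma is a variant of~\cite[Lemma~2.6]{BK}.

\begin{lemma}\label{lemma:save}
	Let $I$ be a coloring, let $u$ be an uncolored low vertex, and let $p$, $q$ be two nonadjacent uncolored neighbors of $u$. Let $P \subseteq L_I(p)$ and $Q \subseteq L_I(q)$ be nonempty sets with $|P| + |Q| > d_I(u)$. Then there are $x \in P$ and $y \in Q$ such that the coloring $I \cup \set{x,y}$ enhances $u$.
\end{lemma}
\begin{proof}
	By~\eqref{eq:available}, there is $R \subseteq L_I(u)$ with $|R| = d_I(u)$. Coloring $p$ and $q$ lowers $d_I(u)$ by $2$, so it suffices to find $x \in P$ and $y \in Q$ that together exclude at most one color of $R$. If some color in $P \cup Q$ has no neighbor in $R$, take it along with any color from the other set. Otherwise, by the pigeonhole principle, two colors in $P \cup Q$ have the same neighbor in $R$. Since the edges between two lists form a matching, one of these colors is in $P$ and the other is in $Q$.
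\end{proof}

Criticality now gives the following inequality; compare~\cite[Corollary~2.8]{BK}.

\begin{corl}\label{corl:clique}
	Let $A \subseteq D$ be a clique, and let $p$, $q \notin A$ be two nonadjacent vertices, each adjacent to all of $A$. Then
	\[
		|A| \leq \epsilon(p) + \epsilon(q) + 1.
	\]
\end{corl}
\begin{proof}
	Suppose that $|A| \geq \epsilon(p) + \epsilon(q) + 2$. Let $I$ color exactly the vertices outside $A \cup \set{p,q}$, and pick $u \in A$. By~\eqref{eq:available}, the sets $L_I(p)$ and $L_I(q)$ are nonempty, and
	\[
		|L_I(p)| + |L_I(q)| \geq 2|A| - \epsilon(p) - \epsilon(q) \geq |A| + 2 > |A| + 1 = d_I(u).
	\]
	By Lemma~\ref{lemma:save}, we can color $p$ and $q$ so as to enhance $u$. Then Lemma~\ref{lemma:greedy} completes a coloring of $G$, a contradiction.
\end{proof}

\subsection{Leaf blocks and the $4$-wheel}

If $U \subseteq D$ is nonempty and connected, then we may color $V \setminus U$ and apply Theorem~\ref{theo:blocks} to $G[U]$ with the available colors. Thus,
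\begin{equation}\label{eq:blocks}
	\text{for every } U \subseteq D, \text{ each block of } G[U] \text{ is a complete graph or a cycle.}
\end{equation}

\begin{defn}
	A \emph{terminal set} is the vertex set $B$ of a leaf block of $G[D]$. We write $B^\circ$ for the set of vertices in $B$ that are not cut vertices of $G[D]$. We say that $B$ is \emph{full} if every vertex of $B^\circ$ is adjacent to all of $X$.
\end{defn}

Let $B$ be a terminal set. By~\eqref{eq:blocks}, $G[B]$ is $r$-regular for some $r$. Then $|B| \geq r+1$ and $|B^\circ| \geq r$. Each vertex of $B^\circ$ has exactly $k-r$ high neighbors, while a cut vertex in $B$ has fewer. In particular,
\begin{equation}\label{eq:r}
	r \geq k - |X| \geq 2, \quad \text{and $B$ is full if and only if } r = k - |X|.
\end{equation}

One small graph needs separate treatment, as it does in~\cite[Proposition~2.14]{BK}.

\begin{prop}\label{prop:wheel}
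	The wheel with four rim vertices has a coloring from each of its $3$-fold covers.
\end{prop}
\begin{proof}
	Adding edges to the cover, we may assume that all its matchings are perfect. Name the colors in each list $1$, $2$, $3$ so that equal names are matched along every spoke. If this also holds along every rim edge, use an ordinary proper $3$-coloring. Otherwise, label the rim $u_1u_2u_3u_4$ so that some color $i$ at $u_1$ is matched to a color $j \neq i$ at $u_4$. Give $u_1$ the color $i$ and the hub the color $j$. Together they exclude only one color at $u_4$, so $u_2$, $u_3$, $u_4$ can be colored in this order.
\end{proof}

\section{Full terminal sets and good pairs}\label{sec:main}

\subsection{Plan of the argument}

We would like to color all of $X$ and then finish each component of $G[D]$ with Lemma~\ref{lemma:greedy}. This requires an enhanced vertex in every component. We will obtain one by coloring a single vertex of the component at the right moment. That vertex may exclude a color at each of its high neighbors, but the definition of a good pair guarantees that each such neighbor keeps an uncolored neighbor in the same component. Together with~\eqref{eq:one}, this is enough to color $X$ in any order.

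Lemma~\ref{lemma:good} finds the good pairs, provided that no terminal set is full. We therefore deal with full terminal sets first. This is where the graphs in $\D_k$ appear.

\subsection{No terminal set is full}

\begin{lemma}\label{lemma:full}
	There is no full terminal set.
\end{lemma}
\begin{proof}
	Suppose that $B$ is a full terminal set, so that $G[B]$ is $r$-regular with $r = k - |X| \geq 2$. By~\eqref{eq:one},
	\begin{equation}\label{eq:small}
		\epsilon(v) \leq r - 1 < |B^\circ| \qquad \text{for all } v \in X.
	\end{equation}

	{\sc Case 1:} \emph{$B = B^\circ$ and $X$ is a clique.} The set $B$ is not a clique, since otherwise $B \cup X$ would be a clique of size $k+1$. So $G[B]$ is a cycle of length at least $4$, $r = 2$, and $|X| = k-2$. Each high vertex has $k-3+|B|$ neighbors in $B \cup X$ and, by~\eqref{eq:small}, degree at most $k+1$. Hence $|B| = 4$ and, as $G$ is connected, $V = B \cup X$. Color all but one of the high vertices. The remaining five vertices induce a wheel, and each has at least $3$ available colors. Proposition~\ref{prop:wheel} now gives a coloring of $G$, a contradiction.

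	\smallskip
	{\sc Case 2:} \emph{$B \neq B^\circ$ or $X$ is not a clique.} If $B \neq B^\circ$, let $q$ be the cut vertex in $B$ and let $p$ be a high vertex not adjacent to it. Otherwise, let $p$ and $q$ be two nonadjacent high vertices. Either way, $B^\circ$ is the vertex set of a component of $G[D \setminus \set{q}]$, and it contains a common neighbor $u$ of $p$ and $q$. Moreover,
	\begin{equation}\label{eq:outside}
		\deg_{V \setminus B^\circ}(p) \leq k-1 \qquad\text{and}\qquad \deg_{V \setminus B^\circ}(q) \leq k-2.
	\end{equation}
	The first bound follows from~\eqref{eq:small}. For the second, if $q$ is the cut vertex, then it has degree $k$ and has $r \geq 2$ neighbors in $B^\circ$. If $q$ is high, then $\epsilon(q) \leq r-1$ and $q$ has $|B| \geq r+1$ neighbors in $B^\circ$.

	Use Lemma~\ref{lemma:save} to color just $p$ and $q$ so that $u$ is enhanced, and put $X' = X \setminus \set{p,q}$. Suppose that every component of $G[D \setminus \set{q}]$ other than $G[B^\circ]$ has a neighbor in $X'$. Then we can color these components by Lemma~\ref{lemma:greedy}, next $X'$ by~\eqref{eq:available} and~\eqref{eq:small}, and finally $B^\circ$ by Lemma~\ref{lemma:greedy}. This is impossible. So $G[D \setminus \set{q}]$ has a component with vertex set $W \neq B^\circ$ such that every edge leaving $W$ ends at $p$ or $q$. By~\eqref{eq:outside}, there are at most $2k-3$ such edges.

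	We claim that $W$ is a clique of size $k$. By~\eqref{eq:blocks}, each leaf block of $G[W]$ is $s$-regular for some $s$. Here $s \geq k-2 \geq 1$, since only $p$ and $q$ are neighbors outside $W$, and $s \leq k-1$, since $G$ has no $K_{k+1}$. The non-cut vertices of this block send at least $s(k-s) \geq k-1$ edges out of $W$. Hence there is only one leaf block, and $G[W]$ itself is an $s$-regular complete graph or cycle with
	\[
		|W|(k-s) \leq 2k-3.
	\]
	As $|W| \geq s+1$, this rules out $s = k-2$, so $s = k-1$. If $G[W]$ is a cycle, then $k = 3$ and $|W| = 3$. The claim follows.

	Each vertex of $W$ is thus adjacent to exactly one of $p$ and $q$. By~\eqref{eq:outside}, some $w \in W$ is not adjacent to $p$. Corollary~\ref{corl:clique}, applied to $p$, $w$, and the clique $N_G(p) \cap W$, gives $\deg_W(p) \leq \epsilon(p) + 1$. In the same way, $\deg_W(q) \leq \epsilon(q) + 1$. Therefore, by~\eqref{eq:total},
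	\[
		k = \deg_W(p) + \deg_W(q) \leq \epsilon(p) + \epsilon(q) + 2 \leq k.
	\]
	Equality holds throughout. So $X \subseteq \set{p,q}$, and each of $p$ and $q$ has at least one neighbor in $W$ and exactly $k-1$ neighbors outside $W$. In particular, $|B^\circ| \leq k-1$, because $p$ is adjacent to all of $B^\circ$. On the other hand, each vertex of $B^\circ$ has all its $k$ neighbors in $B^\circ \cup \set{p,q}$. Hence $B^\circ$ is a clique of size $k-1$ joined to both $p$ and $q$. No edge leaves $W \cup B^\circ \cup \set{p,q}$, so this set is $V$. Thus $G \in \D_k$, with $V_1 = W$ and $V_2 = B^\circ$, a contradiction.
\end{proof}

\subsection{Every component has a good pair}

\begin{defn}
	Let $C$ be a component of $G[D]$. A high vertex is \emph{private} (for $C$) if it has exactly one neighbor in $C$. Two adjacent non-cut vertices of $C$ form a \emph{good pair} if their sets of high neighbors are different and contain no private vertices.
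\end{defn}

\begin{lemma}\label{lemma:good}
	Every component of $G[D]$ contains a good pair.
\end{lemma}
\begin{proof}
	Suppose that a component $C$ has no good pair, and let $B$ be any terminal set in $C$. By Lemma~\ref{lemma:full} and~\eqref{eq:r}, $G[B]$ is $r$-regular with $r \geq 3$, so $B$ is a clique of size $r+1$. Choose $u \in B^\circ$, with no private neighbor if possible. Put
	\[
		S = N_G(u) \cap X \qquad\text{and}\qquad A = \set{w \in B^\circ \,:\, N_G(w) \cap X = S}.
	\]
	Then $|S| = k-r$, and $S \neq X$ because $B$ is not full.

	Suppose first that $A = B$. Since $|B \cup S| = k+1$, there are two nonadjacent vertices $p$, $q \in S$. Corollary~\ref{corl:clique} gives $\epsilon(p) + \epsilon(q) \geq r$, so $\epsilon(S) \geq r + (k-r-2) = k-2$. By~\eqref{eq:total}, $S = X$, a contradiction.

	So there is a vertex $q \in B \setminus A$. Either $q$ is a cut vertex and has fewer than $|S|$ high neighbors, or it has exactly $|S|$ high neighbors, not all in $S$. In both cases, some $p \in S$ is not adjacent to $q$. Since $q$ is low, Corollary~\ref{corl:clique} gives $\epsilon(p) \geq |A| - 1$.

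	Every $w \in B^\circ \setminus A$ has a private neighbor. Indeed, otherwise $u$ has none either, by its choice, and then $u$ and $w$ form a good pair. Pick one private neighbor for each such $w$. These vertices are distinct and are not adjacent to $u$, so they form a set $Z \subseteq X \setminus S$ of size $|B^\circ| - |A|$. Consequently,
	\[
		k - 2 \geq \epsilon(S \cup Z) \geq (|A| - 1) + (k-r-1) + (|B^\circ| - |A|) = k - 2 + (|B^\circ| - r).
	\]
	As $|B^\circ| \geq r$, it follows that $|B^\circ| = r$ and $X = S \cup Z$. Thus, $B$ contains a cut vertex, and every high vertex has a neighbor in $B^\circ$.

	Since $C$ has a cut vertex, it contains a second terminal set $B_1$, and $B_1^\circ \cap B^\circ = \0$. By the same argument, every high vertex has a neighbor in $B_1^\circ$ as well. So no vertex is private. Then $Z = \0$ and $S = X$, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{theo:main}}

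Order $X$ arbitrarily, and fix a good pair in each component $C$ of $G[D]$. Let $v_C$ be the first high vertex adjacent to exactly one member of this pair. Call that member $a_C$ and the other one $b_C$.

Starting from the empty coloring, we go through $X$ in order. At the step for $v \in X$, we color $v$, and we also color $b_C$ for each $C$ with $v_C = v$ so that $a_C$ becomes enhanced. Let us check that this is possible. Let $I$ be the coloring just before the step for $v$.

Suppose that $v$ has $t$ colored low neighbors. They are vertices $b_C$ from $t$ different components. As $v$ is not private for any of these components, it has an uncolored neighbor in each of them, so $d_I(v) \geq t$. If $t > \epsilon(v)$, then $v$ has an available color by~\eqref{eq:available}. If $t \leq \epsilon(v)$, then by~\eqref{eq:one} it has at most $\epsilon(v) + |X| - 1 < k$ colored neighbors. Either way, we can choose $x \in L_I(v)$.

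Now let $C$ be a component with $v_C = v$. No vertex of $C$ has been colored yet, so by the choice of $v_C$, the vertices $a_C$ and $b_C$ have the same colored neighbors. Both have degree $k$, and hence
\[
	|L_I(b_C)| \geq d_I(b_C) = d_I(a_C) > 0.
\]
The vertices $v$ and $b_C$ are nonadjacent neighbors of $a_C$. Lemma~\ref{lemma:save}, with $P = \set{x}$ and $Q = L_I(b_C)$, gives a color $y_C \in L_I(b_C)$ such that $I \cup \set{x, y_C}$ enhances $a_C$. There are no edges between different components, so we can add $x$ and all the colors $y_C$ to $I$ at once. This completes the step.

After the last step, the uncolored vertices are those of the graphs $C - b_C$. Each of these graphs is connected, since $b_C$ is not a cut vertex, and contains the enhanced vertex $a_C$. Lemma~\ref{lemma:greedy} extends the coloring to all of $G$. This contradiction proves Theorem~\ref{theo:main}. \qed

\section{Concluding remarks}

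Bernshteyn and Kostochka~\cite[Section~1.3]{BK} left open whether their argument could be adapted to prove Corollary~\ref{corl:list} without DP-coloring. The argument above can be. Read ``matched colors'' as ``equal colors,'' and replace Theorem~\ref{theo:blocks} by its list version~\cite{Borodin,ERT}, whose conclusion is that each block is a complete graph or an odd cycle. Apart from restricting lists, we change the cover only in Proposition~\ref{prop:wheel}. That proposition is then not needed, since a $4$-cycle cannot be a block of $G[D]$.

Theorem~\ref{theo:main} is false for multigraphs, and the corresponding extremal problem is posed in~\cite[Section~4]{BK}. Our method does not address it. Both~\eqref{eq:available} and the final step rely on the fact that a colored neighbor excludes at most one color.

\end{document}
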